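\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Upper bounds for wild vanishing cycles of hypersurface singularities in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $f$ be a power series in $n$ variables with an isolated critical point, over an algebraically closed field of characteristic $p>0$. By Deligne's formula, the Milnor number $\mu(f)$ is the sum of the number $b(f)$ of vanishing cycles and their Swan conductor. We refine this formula to a system of sharp inequalities, which bound the ramification slopes of the vanishing cycles by the Jordan type of multiplication by $f$ on the Milnor algebra. In particular, the Tjurina number is at most $\frac{p}{p-1}b(f)$. We also prove that $\mu(f)\leq 2b(f)$ for a general equation of the singularity. No restriction is placed on $p$, $n$ or the order of $f$.
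\end{abstract}

\section*{Introduction}

\noindent Throughout, $\bK$ is an algebraically closed field of characteristic $p>0$, and $f\in\bK[[x]]$, $x=(x_1,\ldots,x_n)$, has order at least $2$. We write $J(f)$ for the ideal of partial derivatives, $\mu(f)=\dim\bK[[x]]/J(f)$ for the Milnor number and $\tau(f)=\dim\bK[[x]]/(f,J(f))$ for the Tjurina number. When $\mu(f)$ is finite, the $\ell$-adic vanishing cycles of $f$ form a Galois representation. Its dimension $b(f)$ is the topological counterpart of $\mu(f)$: for a plane curve with $r(f)$ branches it equals $2\delta(f)-r(f)+1$ (see \cite{MW}). Deligne \cite{De} proved that
\begin{equation}\label{deligne}
\mu(f)=b(f)+\Sw(f),
\end{equation}
where the Swan conductor $\Sw(f)\geq0$ counts the \emph{wild vanishing cycles}.

\medskip

\noindent Greuel and Nguyen \cite{GN} asked how the wild vanishing cycles can be understood. For plane curves they are known to be absent in the Newton non-degenerate case \cite{BGM} and in large characteristic \cite{Ng}. Garc\'{\i}a Barroso and P\l oski \cite{GBP} showed that a branch of order less than $p$ has none exactly when $p$ divides no minimal generator of its semigroup. Hefez, Rodrigues and Salom\~ao \cite{HRS} proved that this condition is sufficient for branches of any order; see also \cite{ACN}.

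\medskip

\noindent These results concern the vanishing of the wild part. Here we bound it, in every dimension and characteristic. Over the complex numbers $\tau(f)\leq\mu(f)=b(f)$, so topology controls the algebraic invariants. In characteristic $p$ formula (\ref{deligne}) gives an inequality in the opposite direction only, and even $\tau(f)$ may exceed $b(f)$. We show that multiplication by $f$ on the Milnor algebra bounds the whole sequence of ramification slopes, and we recover the missing inequalities. The statement resembles Mazur's inequality between Newton and Hodge polygons \cite{Ma}. In the complex case the same operator controls the unipotent part of the monodromy \cite{Sc}.

\section{Main results}\label{MR}

\noindent Suppose that $\mu(f)<\infty$. By finite determinacy \cite{BGM}, a change of coordinates makes $f$ a polynomial. Fix a prime $\ell\neq p$. The vanishing cycles of $f:\bA^n\to\bA^1$ at the origin, with coefficients in $\overline{\mathbf Q}_\ell$, are concentrated in degree $n-1$ (see \cite[Introduction]{Il}). They form a representation $\Phi(f)$ of the absolute Galois group $G$ of $\bK((t))$. By Artin approximation it does not depend on the polynomial chosen. Let $b=b(f)$ be its dimension, and let $s_1,\ldots,s_b\geq0$ be its slopes, or breaks, for the upper ramification filtration of $G$ (see \cite[Chapter 1]{Ka}). Thus $\Sw(f)=\sum s_j$, and (\ref{deligne}) reads $\mu(f)=\sum(1+s_j)$.

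\begin{theorem}[Main result]\label{main}
If $\mu(f)<\infty$, then for every integer $m\geq1$
\[
\dim_{\bK}\bK[[x]]/(f^m,J(f))\;\leq\;\sum_{j=1}^{b(f)}\min\Big(1+s_j,\ \frac{pm}{p-1}\Big).
\]
\end{theorem}

\noindent For large $m$ the two sides become the two sides of (\ref{deligne}). The theorem can be read as a comparison of polygons. Let $a_1,\ldots,a_{\tau(f)}$ be the sizes of the Jordan blocks of multiplication by $f$ on $\bK[[x]]/J(f)$. Draw two concave polygons from the origin, one with sides $(1,1+s_j)$ and the other with sides $(\frac{p-1}{p},a_i)$. Both reach the height $\mu(f)$, and we continue them horizontally. Then the first never lies above the second.

\medskip

\noindent The Milnor number depends on the equation of the hypersurface, but $b(f)$ does not, and $b(f)$ makes sense whenever $\tau(f)<\infty$ (Corollary \ref{contact}). Taking $m=1$ in Theorem \ref{main}, or $m$ with $f^m\in J(f)$, we get

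\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] If $\tau(f)<\infty$, then $\tau(f)\leq\frac{p}{p-1}\,b(f)$.
\item[(ii)] If $\mu(f)<\infty$ and $f^m\in J(f)$, then all slopes of $\Phi(f)$ are at most $\frac{pm}{p-1}-1$.
\end{enumerate}
\end{corollary}

\noindent The $2\tau(f)$-jet determines $f$ up to contact equivalence \cite{BGM}. So (i) implies that the isolated hypersurface singularities with given $n$ and $b$ form a bounded family.

\medskip

\noindent For $\tau(f)<\infty$, let $\tilde\mu(f)$ be the minimum of $\mu(uf)$ over all units $u$. By \cite[Section 3]{HRS}, it is attained for general $u$ and equals the multiplicity of the ideal $(f,J(f))$. Moreover $\mu(f)=\tilde\mu(f)$ if and only if $f$ is integral over $J(f)$. Our second theorem says that a general equation has at most $b(f)$ wild vanishing cycles.

\begin{theorem}\label{second}
If $\tau(f)<\infty$, then $b(f)\leq\tilde\mu(f)\leq2\,b(f)$.
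\end{theorem}

\noindent In particular, every reduced plane curve satisfies
\[
\tau\leq\frac{p}{p-1}(2\delta-r+1),\qquad \tilde\mu\leq2(2\delta-r+1).
\]
Theorem \ref{main} is proved in Section \ref{proofmain} and Theorem \ref{second} in Section \ref{proofsecond}.

\begin{example}\label{sharp}
Let $f=g(x_1,\ldots,x_{n-1})-x_n^p$ with $0<\mu(g)<\infty$. Then $\tau(f)=\tilde\mu(f)=p\,\mu(g)$ and $b(f)=(p-1)\mu(g)$ (Remark \ref{rem}). Hence the constant $\frac{p}{p-1}$ is optimal for all $p$ and $n\geq2$, and Theorem \ref{second} is optimal for $p=2$. For instance, $z^2+x^3+y^5$ has $b=8$, and $\tau=16,12,10$ in characteristics $2,3,5$.
\end{example}

\begin{example}
We do not know the best constant in Theorem \ref{second} for odd $p$, but it is not always $\frac p{p-1}$. We modify an example of \cite{GBP}. Let $p=13$ and $f=(y^2+x^3)^2+x^5y-\frac1{16}x^7$. This branch has semigroup $\langle4,6,13\rangle$, so $b(f)=16$. For any unit $u$, the polar $\partial(uf)/\partial y=0$ has a smooth branch, on which $\partial(uf)/\partial x$ has order $5$, and a branch $x=-\theta^2$, $y=\theta^3+\frac18\theta^4+\cdots$. On the latter $uf=-u(0)\theta^{13}+O(\theta^{15})$, so $\partial(uf)/\partial x$ has order at least $13$. Thus $\tilde\mu(f)\geq18>\frac{13}{12}\cdot16$.
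\end{example}

\section{Reduction to polynomials over finite fields}

\noindent We call a polynomial $f$ \emph{prepared} if
\[
f=x_1^d+\cdots+x_n^d+(\text{terms of lower degree}),\qquad d>n,\quad p\nmid d,
\]
and the origin is the only singular point of $X=\{f=0\}\subset\bA^n$. Such an $f$ has finitely many critical points. The closure $\overline X\subset\bP^n$ is smooth along the hyperplane at infinity $H$ and meets it transversally. We put $D=(d-1)^n$, and write $\chi$ for the $\ell$-adic Euler characteristic with compact supports.

\begin{lemma}\label{prep}
\begin{enumerate}
\item[(i)] For every $N\geq1$, the $N$-jet of a series of order at least $2$ is the $N$-jet of a prepared polynomial of degree $d>N$.
\item[(ii)] Let $f$ be prepared, and let $q$ be a polynomial of degree less than $d$ with $q(0)\neq0$ and $\mu(f/q)<\infty$. Then $b(f/q)=b(f)$ and
\begin{equation}\label{euler}
\chi(\bA^n\setminus X)=(-1)^n(D-b(f)).
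\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $d>\max(n,N+2)$ prime to $p$. Add to the given jet $\sum x_i^d$ and a general combination of the monomials of degrees $N+1$ and $N+2$. At any point other than the origin these combinations realize all $1$-jets. A singularity at that point therefore imposes $n+1$ conditions, and a general choice has no singular point outside the origin.

(ii) The closures of the hypersurfaces $f=tq$ form a proper flat family over the strict henselization of the $t$-line at $0$. Near the origin the family is given by the function $f/q$, and it is smooth at the other points of $\overline X$. Hence its generic fibre is smooth, and the Euler characteristic of that fibre is $\chi(\overline X)+(-1)^{n-1}b(f/q)$. All fibres have the same smooth section at infinity, and the affine part of a smooth fibre has Euler characteristic $1+(-1)^{n-1}D$. This gives (\ref{euler}) with $b(f/q)$ in place of $b(f)$. Now compare with $q=1$.
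\end{proof}

\begin{corollary}\label{contact}
If $\tau(f)<\infty$, then $\mu(uf)<\infty$ for some unit $u$, and $b(uf)$ is the same for all such $u$.
\end{corollary}

\begin{proof}
By finite contact determinacy, $f$ is contact equivalent to a prepared polynomial. This gives the first assertion. Suppose that $\mu(f)$ and $\mu(uf)$ are finite. For large $N$, take a prepared polynomial $f_1$ of degree $d>N$ with the same $N$-jet as $f$, and let $q$ be the $N$-jet of $1/u$. Then $f_1$ and $f_1/q$ are right equivalent to $f$ and $uf$, and Lemma \ref{prep}(ii) applies.
\end{proof}

\begin{lemma}\label{finite}
Let $f\in\bK[x]$ be prepared. There is a prepared polynomial in $n$ variables over a finite field with the same $\mu$, $\tau$ and $b$ at the origin. It can be chosen integral over its Jacobian ideal at the origin if $f$ is.
\end{lemma}

\begin{proof}
Define $f$ over a finitely generated subring $R\subset\bK$. Enlarge $R$ so that the relations $x_i^{\tau(f)}\in(f,J(f))$ hold over $R$, as does an equation of integral dependence if there is one. By generic freeness, $\mu$ and $\tau$ are constant on a dense open subset of $\operatorname{Spec}R$. So is $\chi(X)$, by constructibility, and hence so is $b$, by (\ref{euler}). Specialize at a closed point of this subset.
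\end{proof}

\section{Growth of $p$-adic periods}\label{periods}

\noindent In this section $n\geq2$, and $f$ is a prepared polynomial over a finite field $k$, with invariants $\tau$ and $b$. Let $W$ be the ring of Witt vectors of $k$, $L$ its fraction field, and $v$ the valuation with $v(p)=1$. Fix a lift $F\in W[x]$ of $f$ with leading form $\sum x_i^d$. Write $\partial_i=\partial/\partial x_i$ and $F_i=\partial_iF$.

\medskip

\noindent Put $\deg(g/F^m)=\deg g-md$ and
\[
\cE_m=\{g/F^m:\ g\in W[x],\ \deg(g/F^m)<-n\},\qquad\cE=\bigcup_{m\geq1}\cE_m.
\]
A \emph{period} is a $W$-linear map $\sigma:\cE\to L$ such that $\sigma(\partial_i\phi)=0$ for all $i$ and all $\phi\in W[x,1/F]$ with $\deg\phi\leq-n$. We say that $\sigma$ has \emph{growth at most} $\gamma$ if $v(\sigma(\phi))\geq-\gamma m-o(m)$, uniformly for $\phi\in\cE_m$.

\medskip

\noindent We first obtain many periods of small growth from the cohomology of the complement of $\overline X$. We then show that the Tjurina number limits how many there can be.

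\begin{lemma}\label{exist}
There are $D-b$ linearly independent periods of growth at most $0$. If $F=0$ is smooth over $L$, the space of all periods has dimension at least $D$.
\end{lemma}

\begin{proof}
Let $H^i$ denote rigid cohomology and $h^i$ its dimension. We use its finiteness, excision, and agreement with Monsky--Washnitzer cohomology on smooth affine varieties \cite{Be1}, together with Poincar\'e duality \cite{Be2}. By the trace formula \cite{ELS}, the rigid and $\ell$-adic Euler characteristics with compact supports agree, since both are minus the degree of the zeta function. Put $U=\bP^n\setminus\overline X$, $V=U\cap H$ and $Y=\overline X\cap H$.

\medskip

\noindent\emph{Claim 1: $H^i(U)=0$ for $0<i<n-1$.}

\noindent By \cite[Theorem 5.1]{GK1}, $H^\bullet(X)$ is the de Rham cohomology of the tube of $X$, viewed as a dagger space. This tube is the increasing union of the smooth $n$-dimensional dagger affinoids $\{|x_i|\leq1,\ |F|\leq\eta\}$, $\eta<1$. Their de Rham cohomology is finite-dimensional \cite{GK2} and vanishes above degree $n$. By the Mittag-Leffler criterion, $H^j(X)=0$ for $j>n$.

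For $j>n$, the space $H^j(\overline X)$ is therefore a quotient of $H^j_Y(\overline X)=H^j_Y(\overline X\setminus\{0\})$, which is dual to $H^{2n-2-j}(Y)$. Now $Y$ is a smooth hypersurface of dimension $n-2$. So this space has dimension $1$ if $j$ is even and $j\leq2n-2$, and is zero otherwise. The powers of the hyperplane class are nonzero on $\overline X$ up to degree $2n-2$. Hence $H^j(\bP^n)\to H^j(\overline X)$ is bijective for $n<j<2n$. It follows that $H^j_c(U)=0$ for $n+1<j<2n$, and duality gives the claim.

\medskip

\noindent The polynomial $F$ defines smooth affine lifts $\mathcal U\supset\mathcal V$ of $U\supset V$. Restriction between their Monsky--Washnitzer complexes is surjective. Let $Q$ be the $n$-th cohomology of its kernel, so that
\[
H^{n-1}(U)\to H^{n-1}(V)\to Q\to H^n(U)\to0
\]
is exact. The variety $V=H\setminus Y$ has cohomology only in degrees $0$ and $n-1$. By Claim 1 and (\ref{euler}),
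\[
\infty>\dim Q\geq h^n(U)-h^{n-1}(U)+h^{n-1}(V)=(-1)^n(\chi(U)-\chi(V))=D-b.
\]

The coordinate ring of $\mathcal U$ is generated by the fractions $x^a/F$ with $|a|\leq d$. For $\rho>1$ in $p^{\mathbf Q}$, consider the affinoid in $\mathcal U_L$ on which they all have absolute value at most $\rho$. Let $E_\rho$ be the Banach space of $n$-forms on this affinoid, and $Z_\rho$ that of the $(n-1)$-forms whose pull-back to $\mathcal V_L$ is zero. Then $Q=\varinjlim_{\rho\to1}E_\rho/\mathrm dZ_\rho$.

\medskip

\noindent\emph{Claim 2: the map $E_\rho\to Q$ is continuous for $\rho$ close to $1$.}

\noindent Choose a finite-dimensional subspace $C\subset E_\rho$ mapping onto $Q$. For $1<\rho'<\rho$, the triples $(\omega,c,\zeta)\in E_\rho\times C\times Z_{\rho'}$ with $\omega=c+\mathrm d\zeta$ in $E_{\rho'}$ form a Banach space. The first projections of these countably many spaces cover $E_\rho$. By Baire's theorem and the open mapping theorem, one of the projections is surjective and open. So $c$ can be chosen with $\|c\|\leq\text{const}\cdot\|\omega\|$, which proves the claim.

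\medskip

\noindent The algebraic $n$-forms on $\mathcal U$ are the forms $\phi\,\mathrm dx_1\cdots\mathrm dx_n$ with $\phi\in\cE$. If $\deg\phi\leq-n$, then $\phi\,\mathrm dx_1\cdots\widehat{\mathrm dx_i}\cdots\mathrm dx_n$ is a section of $\Omega^{n-1}(\log H)(-H)$, so it is regular on $\mathcal U$ and pulls back to zero on $\mathcal V$. Thus every linear form on $Q$ gives a period.

The algebraic forms span a dense subspace of $E_\rho$, so by Claim 2 a nonzero linear form gives a nonzero period. An element of $\cE_m$ is a sum of products of an element of $\cE_1$ by $m-1$ of the generators $x^a/F$. Its norm in $E_\rho$ is therefore $O(\rho^m)$. Letting $\rho\to1$, we see that these periods have growth at most $0$.

If $F=0$ is smooth over $L$, the same dimension count applies to the algebraic de Rham complexes of $\mathcal U_L$ and $\mathcal V_L$, with $0$ in place of $b$. It gives $D$ independent periods.
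\end{proof}

\noindent The leading form of $F_i$ is $d\,x_i^{d-1}$. Hence $W[x]/(F_1,\ldots,F_n)$ is free over $W$ on the $D$ monomials $x^a$, $a\in B=\{0,\ldots,d-2\}^n$, and every $g\in W[x]$ can be written as
\begin{equation}\label{div}
g=\sum_{a\in B}c_ax^a+\sum_ig_iF_i
\end{equation}
with no summand of degree greater than $\deg g$. Let $A$ be the matrix of multiplication by $F$ in this basis, so that $Fx^a\equiv\sum A_{aa'}x^{a'}$. Its cokernel is $W[x]/(F,F_1,\ldots,F_n)$. In particular $A$ has rank $D-\tau$ modulo $p$.

\medskip

\noindent The next proposition is the central step. Its proof uses the pole order reduction of Griffiths \cite{Gr}. That growth of solutions is tied to an index is an idea from the theory of $p$-adic differential equations (see \cite{Ro}), but we need only linear algebra.

\begin{proposition}\label{det}
Let $\sigma_1,\ldots,\sigma_r$ be linearly independent periods, of growth at most $\gamma_1,\ldots,\gamma_r$. Then
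\begin{enumerate}
\item[(i)] $\tau\leq\frac p{p-1}(D-r)+\gamma_1+\cdots+\gamma_r$;
\item[(ii)] if $r=D$, then $v(\det A)\leq\gamma_1+\cdots+\gamma_D$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{A recurrence.} For a period $\sigma$, put $\lambda_m(g)=p^m(m-1)!\,\sigma(g/F^m)$. Then
\begin{equation}\label{rel}
\lambda_{m+1}(gF)=pm\,\lambda_m(g),\qquad\lambda_{m+1}(gF_i)=p\,\lambda_m(\partial_ig).
\end{equation}
The first relation holds if $\deg(g/F^m)<-n$, and the second if $\deg(g/F^m)\leq-n$.

Define the \emph{weight} of a pair $(m,a)$ with $a\in B$ by $w(m,a)=md-|a|-n$. Let $I$ be the set of pairs of positive weight; it contains all pairs with $m\geq n$. For $(m,a)\in I$ put $y_{m,a}=\lambda_m(x^a)$. Let $g/F^m\in\cE$. Applying (\ref{div}) and the second relation of (\ref{rel}) repeatedly, we obtain
\begin{equation}\label{red}
\lambda_m(g)=\sum_ac_a\,y_{m,a}+p\sum_{m'<m}\sum_a c_{m',a}\,y_{m',a}.
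\end{equation}
Here the $c_a$ are those of (\ref{div}), and all coefficients lie in $W$ and are independent of $\sigma$. A term $y_{m',a}$, $m'\leq m$, occurs only if $\deg(x^a/F^{m'})\leq\deg(g/F^m)$. In particular the numbers $y_{m,a}$ determine $\sigma$.

Write $F=\frac1d\sum x_iF_i+F^*$, where $\deg F^*<d$. Computing $\lambda_{m+1}(x^aF)$ in two ways by (\ref{rel}) gives $\frac pd\,w(m,a)\,y_{m,a}=\lambda_{m+1}(x^aF^*)$. By (\ref{red}), for each $(m,a)\in I$ we get an equation
\begin{equation}\label{rec}
\frac pd\,w(m,a)\,y_{m,a}=\sum_{a'}A_{aa'}\,y_{m+1,a'}+p\sum_{m'\leq m}\sum_{a'}c^{m,a}_{m',a'}\,y_{m',a'}
\end{equation}
with coefficients in $W$. Since $\deg F^*<d$, every unknown on the right has weight greater than $w(m,a)$.

\medskip

\noindent\emph{Its truncation.} Let $I_N=\{(m,a)\in I:m\leq N\}$. For $N\geq n$, write the equations indexed by $I_N$ as $Py'+Ty''=0$. Here $y'$ consists of the unknowns indexed by $I_N$, and $y''$ of the $D$ unknowns $y_{N+1,a}$. When $I_N$ is ordered by weight, the square matrix $P$ is triangular, with diagonal entries $\frac pd\,w(m,a)$. For fixed $a$ these weights lie in $[1,Nd]$, and at most $N/p^j+1$ of them are divisible by $p^j$. Hence
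\begin{equation}\label{detP}
v(\det P)\leq DN+\frac{DN}{p-1}+O(\log N)=\frac p{p-1}DN+O(\log N).
\end{equation}

Let $Y$ be the matrix with rows indexed by $I$ whose $j$-th column consists of the $y_{m,a}$ attached to $\sigma_j$. It has rank $r$. Fix $N_0\geq n$ and a set $S\subset I_{N_0}$ of $r$ rows with $\det Y_S\neq0$. For $N\geq N_0$ we have $y'=-P^{-1}Ty''$. The Cauchy--Binet formula and Cramer's rule give
\begin{equation}\label{CB}
\det P\cdot\det Y_S=\sum_{S'}\pm\,\Delta_{S'}\det Y_{S'}.
\end{equation}
Here $S'$ runs over the $r$-element subsets of $\{N+1\}\times B$, and $\Delta_{S'}$ is the maximal minor of $(P\,|\,T)$ on the columns $(I_N\setminus S)\cup S'$.

Since $v(p^{N+1}N!)=\frac p{p-1}N+O(\log N)$, the growth assumption gives
\[
v(\det Y_{S'})\geq\Big(\frac{pr}{p-1}-\sum\gamma_j\Big)N-o(N).
\]
The number $\det Y_S$ does not depend on $N$. So (\ref{detP}) and (\ref{CB}) imply
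\begin{equation}\label{upper}
\min_{S'}v(\Delta_{S'})\leq\Big(\frac p{p-1}(D-r)+\sum\gamma_j\Big)N+o(N).
\end{equation}

\noindent\emph{Divisibility of the minors.} Modulo $p$, the equations (\ref{rec}) with a given $m$ reduce to rows of $A$. Thus $(P\,|\,T)$ has rank at most $(D-\tau)N$ modulo $p$, while it has at least $D(N-n)$ rows. Therefore $v(\Delta_{S'})\geq\tau N-Dn$, and (\ref{upper}) gives (i).

If $r=D$, there is only one set $S'$, and the matrix defining $\Delta_{S'}$ is block triangular. Its first diagonal block has rows $I_{N_0}$ and columns $I_{N_0+1}\setminus S$. The other $N-N_0$ diagonal blocks equal $-A$. Hence $v(\Delta_{S'})\geq(N-N_0)\,v(\det A)$, and (\ref{upper}) gives (ii).
\end{proof}

\begin{corollary}\label{tau}
If $n\geq2$ and $f\in\bK[[x]]$ has $\mu(f)<\infty$, then $\tau(f)\leq\frac p{p-1}b(f)$.
\end{corollary}

\begin{proof}
By finite determinacy and Lemmas \ref{prep} and \ref{finite}, we may assume that $f$ is prepared and defined over a finite field. Apply Proposition \ref{det}(i) to the $D-b$ periods of Lemma \ref{exist}.
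\end{proof}

\section{Proof of the main result}\label{proofmain}

\noindent We shall apply Corollary \ref{tau} to $f(x)-h(z)$, where $h$ is chosen to cut off the slopes of $f$ at a prescribed level. We use the Thom--Sebastiani theorem of Deligne, Fu \cite{Fu} and Illusie \cite{Il}, together with the formula for the rank of a local convolution (\cite[\S2.7]{La}, \cite[Section 3]{Il}). They give, for series $f$ and $h$ in disjoint variables with finite Milnor numbers,
\begin{equation}\label{TS}
b(f-h)=b(f)b(h)+b(f)\Sw(h)+\Sw(f)b(h)-\Sw\big(\Phi(f)\otimes\Phi(h)\big).
\end{equation}

\noindent Let $\mu(f)<\infty$ and fix $m\geq1$. For $c\in\bK^*$, let $t=h(z)\in z\bK[[z]]$ be the solution of
\begin{equation}\label{h}
z^p-c^{p-1}t^mz=t.
\end{equation}
Then $\ord h=p$. Differentiating (\ref{h}) shows that $h'$ is a unit times $h^m$. In particular $\mu(f-h)<\infty$.

\begin{lemma}\label{tauh}
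We have $\tau(f-h)=p\,\dim\bK[[x]]/(f^m,J(f))$.
\end{lemma}

\begin{proof}
The Tjurina ideal of $f-h$ is $(J(f),h^m,f-h)=(J(f),f^m,f-h)$. The quotient by this ideal is $\bK[[x]]/(f^m,J(f))\otimes_{\bK[[t]]}\bK[[z]]$, where $t$ acts by $f$ and by $h$. The second factor is free of rank $p$.
\end{proof}

\begin{lemma}\label{bh}
For all but finitely many $c$,
\[
b(f-h)=(p-1)\sum_j\min\Big(1+s_j,\ \frac{pm}{p-1}\Big).
\]
\end{lemma}

\begin{proof}
Put $s=\frac{pm}{p-1}-1>0$, and note that the integer $(p-1)s$ is prime to $p$. For $\alpha\in\bK$, let $\psi_\alpha$ be the Artin--Schreier character defined by $y^p-y=\alpha t^{-s}$ over the tame extension $\bK((t^{1/(p-1)}))$. If $\alpha\neq0$, it has slope $s$ in the numbering of $G$. Since $\psi_{\alpha+\alpha'}=\psi_\alpha\psi_{\alpha'}$, the restrictions of the $\psi_\alpha$ to the ramification group $G^s$ are pairwise distinct.

The representation $\Phi(h)$ is the permutation representation on the $p$ roots $z$ of (\ref{h}), modulo the constants. The substitution $z=ct^{m/(p-1)}y$ turns (\ref{h}) into $y^p-y=c^{-p}t^{-s}$. So on wild inertia $\Phi(h)$ is the sum of the $\psi_\alpha$ with $\alpha\in\mathbf F_p^*c^{-p}$. It has dimension $p-1$, and all its slopes equal $s$.

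If $s_j\neq s$, the tensor product of $\Phi(h)$ with the part of $\Phi(f)$ of slope $s_j$ has all slopes equal to $\max(s_j,s)$ (see \cite[Chapter 1]{Ka}). The same holds for $s_j=s$, provided this tensor product has no $G^s$-invariants. Only finitely many characters of $G^s$ occur in $\Phi(f)$, so the proviso excludes only finitely many $c$. For the other values, (\ref{TS}) gives
\[
b(f-h)=(p-1)\sum_j\big(1+s+s_j-\max(s_j,s)\big)=(p-1)\sum_j\min(1+s_j,1+s).\qedhere
\]
\end{proof}

\begin{remark}\label{rem}
The series $h$ has $p$ Jordan blocks of size $m$, and $p-1$ slopes equal to $\frac{pm}{p-1}-1$. Its two polygons coincide, so Corollary \ref{cor}(ii) is sharp for every $m$.

For large $m$, the series $f-h$ is contact equivalent to $f-z^p$ by finite determinacy. Lemma \ref{bh} and (\ref{deligne}) then give $b(f-z^p)=(p-1)\mu(f)$. The Tjurina ideal $(J(f),f-z^p)$ is a parameter ideal of colength $p\,\mu(f)$. This justifies Example \ref{sharp}.
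\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $c$ as in Lemma \ref{bh}. The series $f-h$ has $n+1\geq2$ variables, so $\tau(f-h)\leq\frac p{p-1}b(f-h)$ by Corollary \ref{tau}. Substitute the values from Lemmas \ref{tauh} and \ref{bh}, and divide by $p$.
\end{proof}

\section{The Milnor number of a general equation}\label{proofsecond}

\noindent We return to the setting of Section \ref{periods}, and put $\mathfrak b=(F,F_1,\ldots,F_n)\subset W[x]$. For integral dependence and reductions of ideals we refer to \cite{HS}.

\begin{lemma}\label{lift}
Suppose that $f$ is integral over $J(f)$ at the origin. After a finite extension of $k$, the lift $F$ can be chosen so that $v(\det A)=\mu(f)$ and $p$ is integral over $\mathfrak b$.
\end{lemma}

\begin{proof}
Let $\tilde F$ be any lift with leading form $\sum x_i^d$, and let $R=W[x]_{(p,x)}$. The parameter ideal $\mathfrak q=(p,\tilde F_1,\ldots,\tilde F_n)$ of $R$ has multiplicity $\mu(f)$.

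We check by the valuative criterion that $\tilde F$ is integral over $\mathfrak q$. Let $\mathcal O$ be a discrete valuation ring dominating $R$. By Cohen's theorem, the $k$-algebra $\mathcal O/p$ has the form $\kappa[[z]]/(z^e)$. The map $k[x]_{(x)}\to\mathcal O/p$ lifts to $\kappa[[z]]$, where the hypothesis gives $f\in J(f)\kappa[[z]]$. Reducing again, we get $\tilde F\in\mathfrak q\mathcal O$.

So $\mathfrak a=(\mathfrak q,\tilde F)$ also has multiplicity $\mu(f)$. It is generated by the $n+2$ elements $p$, $g_0=\tilde F-\sum x_i\tilde F_i$ and $g_i=\tilde F_i$, and $\dim R=n+1$. By the theorem of Northcott and Rees, after enlarging $k$ there are $c_0,\ldots,c_n\in W$ such that the $n+1$ elements $g_i+pc_i$ generate a reduction of $\mathfrak a$. For $F=\tilde F+p(c_0+\sum c_ix_i)$ this reduction is $\mathfrak bR$. Hence $R/\mathfrak bR$ has length $\mu(f)$, and $p$ is integral over $\mathfrak bR$.

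Finally, $W[x]/\mathfrak b$ is finite over $W$ and local modulo $p$. So $(p,x)$ is the only maximal ideal containing $\mathfrak b$, and both assertions follow.
\end{proof}

\begin{lemma}\label{two}
If $p$ is integral over $\mathfrak b$, then every period has growth at most $2$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a nonzero period. For large $M$ put $\nu(M)=-\min v(\sigma(\cE_M))$; this is a nondecreasing function of $M$. Write $(\nabla F)^\alpha=\prod F_i^{\alpha_i}$.

\medskip

\noindent\emph{Claim: if $\phi=g(\nabla F)^\alpha/F^{m+|\alpha|}$ lies in $\cE$, with $g\in W[x]$ and $m$ large, then}
\[
-v(\sigma(\phi))\leq\nu\big(m+\lfloor|\alpha|/2\rfloor\big)+n\log_p(m+|\alpha|).
\]
To prove this, take new variables $y_1,\ldots,y_n$ and expand
\[
\Theta(x,y)=g(x)\Big(F(x)+\sum y_iF_i(x)\Big)^{-m}=\sum_\beta\phi_\beta(x)\,y^\beta.
\]
Then $\deg\phi_\beta=\deg\phi+|\alpha|-|\beta|$ and $\phi_\alpha=\pm\frac{(m-1+|\alpha|)!}{(m-1)!\,\alpha!}\phi$. By Legendre's formula, this multinomial coefficient has valuation at most $n\log_p(m+|\alpha|)$. The coefficient of $y^\alpha$ in $\Theta(x-y,y)$ is
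\[
\psi=\sum_{\beta\leq\alpha}\frac{(-\partial)^{\alpha-\beta}}{(\alpha-\beta)!}\,\phi_\beta .
\]
It has degree less than $-n$. The terms with $\beta\neq\alpha$ are killed by $\sigma$, so $\sigma(\psi)=\sigma(\phi_\alpha)$. On the other hand, $F(x-y)+\sum y_iF_i(x-y)\equiv F(x)$ modulo $(y)^2$. Hence $\psi\in\cE_{m+\lfloor|\alpha|/2\rfloor}$, and the claim follows.

\medskip

\noindent By an \emph{$N$-product} we mean a polynomial $gF^i(\nabla F)^\alpha$ with $g\in W[x]$ and $i+|\alpha|=N$. Iterating an equation of integral dependence for $p$, we find constants $c$ and $C$ such that, for every $N$, the number $p^{N+c}$ is a sum of $N$-products of degree at most $CN$.

Let $M$ be large, $N=2\lfloor\sqrt M\rfloor$ and $g/F^M\in\cE_M$. Apply (\ref{div}) $N$ times. This writes $g$ as a sum of $N$-products of degree at most $\deg g$, plus a polynomial of degree at most $(N+n)d$. Consequently $p^{N+c}g$ is a sum of $N$-products of degree less than $Md-n$. Divided by $F^M$, each of them has the form considered in the claim, with $m=M-N$ and $|\alpha|\leq N$. Therefore
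\[
\nu(M)\leq\nu(M-N/2)+N+c+n\log_pM.
\]
Given $\varepsilon>0$, the right side is at most $\nu(M-N/2)+(2+\varepsilon)N/2$ for all large $M$. By induction, $\nu(M)-(2+\varepsilon)M$ is bounded above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The first inequality follows from (\ref{deligne}) and Corollary \ref{contact}. For $n=1$ we have $\tilde\mu(f)\leq\ord f=b(f)+1\leq2b(f)$, so let $n\geq2$.

Multiplying $f$ by a unit, we may assume that $\mu(f)=\tilde\mu(f)$, that is, that $f$ is integral over $J(f)$. By Lemmas \ref{prep} and \ref{finite}, we may also assume that $f$ is prepared and defined over a finite field. Choose $F$ as in Lemma \ref{lift}. Since $\det A\neq0$, the hypersurface $F=0$ is smooth over $L$. By Lemma \ref{exist} there are $D$ linearly independent periods, of which $D-b$ have growth at most $0$. The remaining $b$ have growth at most $2$ by Lemma \ref{two}. Proposition \ref{det}(ii) now gives $\mu(f)=v(\det A)\leq2b$.
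\end{proof}

\noindent\textbf{Conjecture}\\
Let $\mathcal O$ be a complete discrete valuation ring with uniformizer $\pi$ and residue field $\bK$. Let $\mathcal X$ be a regular scheme, flat and of finite type over $\mathcal O$, and smooth outside one closed point $x$ of the special fibre. Put $M=\mathcal{E}xt^1(\Omega^1_{\mathcal X/\mathcal O},\mathcal O_{\mathcal X})_x$. Then the slopes $s_j$ of the vanishing cycles at $x$ satisfy
\[
\operatorname{length}M/\pi^mM\leq\sum_j\min\Big(1+s_j,\ \frac{pm}{p-1}\Big)\qquad\text{for all }m\geq1.
\]

\noindent In equal characteristic this is Theorem \ref{main}. We leave the case of mixed characteristic open.

\begin{thebibliography}{99}
\small
\bibitem{ACN} E. Artal Bartolo and P. Cassou-Nogu\`es, Milnor number of plane curve singularities in arbitrary characteristic, arXiv:2409.13520.
\bibitem{Be1} P. Berthelot, Finitude et puret\'e cohomologique en cohomologie rigide, Invent. Math. 128 (1997).
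\bibitem{Be2} P. Berthelot, Dualit\'e de Poincar\'e et formule de K\"unneth en cohomologie rigide, C. R. Acad. Sci. Paris 325 (1997).
\bibitem{BGM} Y. Boubakri, G.-M. Greuel and T. Markwig, Invariants of hypersurface singularities in positive characteristic, Rev. Mat. Complut. 25 (2012).
\bibitem{De} P. Deligne, La formule de Milnor, SGA 7 II, Expos\'e XVI, Lecture Notes in Math. 340 (1973).
\bibitem{ELS} J.-Y. \'Etesse and B. Le Stum, Fonctions $L$ associ\'ees aux $F$-isocristaux surconvergents I, Math. Ann. 296 (1993).
\bibitem{Fu} L. Fu, A Thom--Sebastiani theorem in characteristic $p$, Math. Res. Lett. 21 (2014).
\bibitem{GBP} E. R. Garc\'{\i}a Barroso and A. P\l oski, The Milnor number of plane irreducible singularities in positive characteristic, Bull. Lond. Math. Soc. 48 (2016).
\bibitem{GN} G.-M. Greuel and H. D. Nguyen, Some remarks on the planar Kouchnirenko's theorem, Rev. Mat. Complut. 25 (2012).
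\bibitem{Gr} P. Griffiths, On the periods of certain rational integrals I, Ann. of Math. 90 (1969).
\bibitem{GK1} E. Gro{\ss}e-Kl\"onne, Rigid analytic spaces with overconvergent structure sheaf, J. Reine Angew. Math. 519 (2000).
\bibitem{GK2} E. Gro{\ss}e-Kl\"onne, Finiteness of de Rham cohomology in rigid analysis, Duke Math. J. 113 (2002).
\bibitem{HRS} A. Hefez, J. H. O. Rodrigues and R. Salom\~ao, The Milnor number of a hypersurface singularity in arbitrary characteristic, arXiv:1507.03179.
\bibitem{HS} C. Huneke and I. Swanson, Integral Closure of Ideals, Rings, and Modules, Cambridge University Press, 2006.
\bibitem{Il} L. Illusie, Around the Thom--Sebastiani theorem, with an appendix by W. Zheng, Manuscripta Math. 152 (2017).
\bibitem{Ka} N. Katz, Gauss Sums, Kloosterman Sums, and Monodromy Groups, Princeton University Press, 1988.
\bibitem{La} G. Laumon, Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil, Publ. Math. IH\'ES 65 (1987).
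\bibitem{Ma} B. Mazur, Frobenius and the Hodge filtration, Bull. Amer. Math. Soc. 78 (1972).
\bibitem{MW} A. Melle-Hern\'andez and C. T. C. Wall, Pencils of curves on smooth surfaces, Proc. London Math. Soc. 83 (2001).
\bibitem{Ng} H. D. Nguyen, Invariants of plane curve singularities and Pl\"ucker formulas in positive characteristic, Ann. Inst. Fourier 66 (2016).
\bibitem{Ro} P. Robba, Indice d'un op\'erateur diff\'erentiel $p$-adique IV, Ann. Inst. Fourier 35 (1985).
\bibitem{Sc} J. Scherk, On the monodromy theorem for isolated hypersurface singularities, Invent. Math. 58 (1980).
\end{thebibliography}

\end{document}
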